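# Locality of time discretizations of integrable lattice systems: Lax matrices of any size and any rational dispersion relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time discretization that leaves the spatial Lax matrix of an integrable lattice unchanged contains auxiliary variables, which at first sight depend on the whole lattice. Tsuchida expressed them locally for five lattices with $2\times2$ Lax matrices, using the determinant of the temporal Lax matrix, and suggested that this is possible in general. We prove locality for every hierarchy generated by local projectors and an algebra splitting, for Lax matrices of any size and any rational dispersion relation. The determinant, which in general gives too few equations, is replaced by Schur complements. The equations of motion are local in the original variables and, for small step size, determine the evolution of all bounded data. For the Ablowitz–Ladik hierarchy we also prove the converse: a discrete-time flow is local only if its dispersion relation is rational. Explicit schemes are derived for the matrix Toda, matrix Ablowitz–Ladik and matrix Heisenberg ferromagnet lattices.

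*PACS numbers:* 02.30.Ik, 02.70.Bf, 05.45.Yv

## 1 Introduction

When time is discretized in an integrable lattice system, one would like to keep its integrals of motion and its solution formulas. Ablowitz and Ladik [1] achieved this by retaining the spatial Lax matrix $L_n$ and solving

$$\widetilde L_nV_n=V_{n+1}L_n \tag{1.1}$$

with a temporal Lax matrix $V_n$ that is rational in the spectral parameter $\lambda$. The tilde denotes the next time level. The price is that $V_n$ contains auxiliary variables given by infinite sums and products over the lattice [1, 2]. Suris [3, 4] developed this approach into a general recipe based on matrix factorization. He recovered local equations for many lattices by changes of the dependent variables, which involve the step size and are found case by case.

Tsuchida [5] showed that no change of variables is needed for the Toda, Ablowitz–Ladik, Volterra, modified Volterra and Heisenberg lattices. By expanding $\det V_n$ in $\lambda$, he obtained algebraic equations that express the auxiliary variables through nearby values of the old and new fields. Some of his schemes had been found by another route in [6]. He suggested that the method may apply to all lattices with a Lax pair, but three points remained open.

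- The agreement between the numbers of equations and unknowns was observed only in examples, all of size $2\times2$.
- Matrix-valued fields were set aside. For them the determinant is insufficient, as we show in subsection 3.1.
- The algebraic equations were solved only when they are at most quadratic. The six-point Ablowitz–Ladik scheme leads to a sextic, and was treated approximately or through an intermediate time level.

Later work concerns particular systems. Auxiliary functions have been eliminated from Darboux matrices of noncommutative equations of nonlinear Schrödinger type, by matrix square roots [7] or first integrals [8, 9]. Solitons of the time-discrete matrix Heisenberg lattice were constructed with the auxiliary variables retained [10]. Explicit matrix spin circuits were obtained by staggering the Lax matrix [11]. We know of no general locality result.

In this paper we prove one (Theorem 1). For any hierarchy of the standard form described in subsection 2.1, and any rational dispersion relation, $V_n$ is a holomorphic function of finitely many old and new fields. There is no restriction on the matrix size, on the degree of $V_n$, or on coincidences among its zeros. The data need not be small, decaying or periodic.

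Several ingredients are known. Algebra splittings and the associated factorization problems are standard [3, 12]. Local projectors come from formal diagonalization [13, 14]. The description of Darboux matrices by their kernels is classical [15], and Schur complements are the quasideterminants of [16]. The idea of using an invariant of $V_n$ to eliminate the auxiliary variables is Tsuchida's. The new step is a closed local system, built from Schur complements, that stays nondegenerate as the step size tends to zero.

Section 2 presents the method and proves the theorem. Section 3 treats the examples and the converse statement. Section 4 contains concluding remarks.

## 2 Method for time discretization

### 2.1 Lax pairs in the continuous-time case

Let $L_n(\lambda)$ be an $N\times N$ matrix, rational in $\lambda$, that depends affinely and injectively on the vector $l_n$ of dependent variables. To allow for constraints, $l_n$ ranges over a complex submanifold $\mathcal U$ of a vector space.

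Fix a polynomial $\Theta_n$ in finitely many $l_{n+j}$, possibly $\Theta_n=1$. A function is *local* if it is a polynomial in finitely many $l_{n+j}$ and $1/\Theta_{n+j}$. A set of configurations $l=(l_n)_{n\in\mathbb Z}$ is *bounded* if all $l_n$ lie in one compact subset of $\mathcal U$ and $|\Theta_n|$ has a positive lower bound.

Mark finitely many points of the Riemann sphere. At each of them, $z$ denotes the local parameter $\lambda-\lambda_0$ or $1/\lambda$. We use three algebras:

- $\mathcal K$ consists of tuples of formal matrix Laurent series in $z$, one series for each marked point;
- $\mathcal O\subset\mathcal K$ consists of tuples of power series;
- $\mathcal R\subset\mathcal K$ consists of rational matrix functions with poles only at the marked points.

We write $\mathcal R_k$ for the elements of $\mathcal R$ whose poles have order at most $k$.

A *normalization* is a linear map $\chi$ from $\mathcal O$ to constant matrices such that $\chi(C)=C$ for constant $C$ and $\ker\chi$ is closed under multiplication. It must involve only Taylor coefficients of order less than some $J\ge1$. Partial fractions give $\mathcal K=\mathcal R\oplus\ker\chi$. Let $\pi$ be the projection onto $\mathcal R$.

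A hierarchy is specified by two assumptions.

**(H1)** At each marked point there are finitely many power series $P_{n,i}(z)$ with local coefficients such that

$$P_{n,i}P_{n,j}=\delta_{ij}P_{n,i},\qquad \sum_iP_{n,i}=I,\qquad P_{n+1,i}L_n=L_nP_{n,i}.$$

Let $\sigma$ assign a scalar Laurent series $\sigma_i(z)$ to each projector at each marked point, and put

$$R_n^\sigma=\sum_i\sigma_iP_{n,i}\in\mathcal K,\qquad M_n^\sigma=\pi(R_n^\sigma).$$

**(H2)** For $\sigma$ in a linear space $\mathfrak S$, the equation

$$\partial_\sigma L_n=M^\sigma_{n+1}L_n-L_nM_n^\sigma \tag{2.1}$$

defines a local vector field $\partial_\sigma$ tangent to $\mathcal U$, and $\partial_\sigma P_{n,i}=[M_n^\sigma,P_{n,i}]$.

If all the $\sigma_i$ are expansions of one scalar element of $\mathcal R$, then $\partial_\sigma=0$. We include such $\sigma$ in $\mathfrak S$.

The flows commute by the usual argument. Since $\ker\chi$ is an algebra,

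$$\partial_\sigma M^{\sigma'}-\partial_{\sigma'}M^\sigma+[M^{\sigma'},M^\sigma]=\pi\bigl([M^{\sigma'}-R^{\sigma'},M^\sigma-R^\sigma]\bigr)=0 .$$

### 2.2 Lax pair in the discrete-time case and the locality theorem

Let $h$ be the step size. A *symbol* $f$ assigns to each projector a function $f_i(z,h)$ such that:

- $z^kf_i$ is holomorphic near $z=h=0$, for some $k\ge1$;
- $f_i(z,0)=1$;
- $\log f=\sum_{j\ge1}h^j\sigma^{(j)}$ with all $\sigma^{(j)}\in\mathfrak S$.

The ratios $f_i/f_j$ play the role of the dispersion relation. Denominators that are polynomials in $1/z$, equal to $1$ at $h=0$, can be cleared by multiplying all the $f_i$ by their product. This does not change the flow, so symbols cover all rational dispersion relations.

We first solve (1.1) in formal series. Put $\partial=\sum_jh^j\partial_{\sigma^{(j)}}$, and let $M$ and $R$ be the corresponding series, evaluated on $l(t)=e^{t\partial}l$. Solve

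$$V_t=MV,\qquad Y_t=(M-R)Y,\qquad V|_{t=0}=Y|_{t=0}=I$$

order by order in $h$. The coefficients are polynomials in $t$. Those of $V$ lie in $\mathcal R$, and those of $Y-I$ lie in $\ker\chi$. We have

$$L_n(t)V_n=V_{n+1}L_n(0),\qquad P_i(t)Y=YP_i(0),\qquad V=Ye^{tR(0)},$$

because, by (H2), the two sides of each identity solve the same linear differential equation with the same initial value.

Setting $t=1$ gives the *formal solution* $\widetilde l=e^{\partial}l$, $V_n$. It satisfies (1.1) and, at each marked point,

$$V=Y\sum_if_iP_i,\qquad \widetilde P_iY=YP_i,\qquad \chi(Y)=I. \tag{2.2}$$

In particular, the coefficients of $V$ lie in $\mathcal R_k$. This is the factorization behind Suris's recipe. As a function of $l$ alone, $V_n$ is in general nonlocal, since its coefficient of $h^j$ involves more and more sites as $j$ grows.

**Theorem 1.** *Assume (H1) and (H2), and let $f$ be a symbol. There exist an integer $n_0$ and a function*

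$$V_n=\mathcal V\bigl(l_{n-n_0},\dots,l_{n+n_0};\ \widetilde l_{n-n_0},\dots,\widetilde l_{n+n_0};\ h\bigr)\in\mathcal R_k, \tag{2.3}$$

*holomorphic near $\{\widetilde l=l,\ h=0\}$ and equal to $I$ at $h=0$, with the following property. For each bounded set of configurations there are $h_0,\delta>0$ such that, for $l$ in this set and $|h|<h_0$:*

*(i) Equation (1.1) with (2.3) has exactly one solution satisfying $\sup_n|\widetilde l_n-l_n|\le\delta$. It takes values in $\mathcal U$. It is also the only such solution of the local equations of motion*

$$\widetilde l_n=l_n+hF\bigl(l_{n-n_0},\dots,l_{n+n_0+1};\ \widetilde l_{n-n_0},\dots,\widetilde l_{n+n_0+1};\ h\bigr), \tag{2.4}$$

*where $F$ is a holomorphic function determined by $\mathcal V$.*

*(ii) The formal solution converges, uniformly in $n$ and $l$, to this $\widetilde l$ and $V_n$.*

*(iii) Let $z_*(h)\ne0$ be a branch of zeros of $f_i$ that tends to $0$ with $h$. Then $\dim\ker V_n(z_*)$ is at least the sum of the ranks of those $P_j$ for which $f_j(z_*(h),h)\equiv0$.*

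The proof occupies the next two subsections.

### 2.3 Fundamental relations from Schur complements

We fix $n$ and a marked point and suppress both. The integers introduced below are chosen in common for all marked points.

By the Weierstrass preparation theorem, $z^kf_i=\eta_ip_i$, where $\eta_i$ is a unit and $p_i$ is a monic polynomial of degree $k$ in $z$. At $h=0$ we have $\eta_i=1$ and $p_i=z^k$. By Puiseux's theorem, a substitution $h=\epsilon^e$ with a suitable integer $e$ gives

$$p_i=\prod_a\bigl(z-z_a(\epsilon)\bigr)^{\mu_{ia}},\qquad \mu_{ia}\ge0.$$

Here $z_0=0,z_1,z_2,\dots$ are distinct holomorphic germs vanishing at $\epsilon=0$.

Choose an integer $\gamma\ge1$ greater than the order of vanishing of every difference $z_a-z_b$ with $a\neq b$. For small $\epsilon\neq0$, the circle

$$\Gamma_a:\quad z=z_a+\epsilon^\gamma\xi,\qquad|\xi|=1,$$

encloses none of the other $z_b$. In the variable $\xi$,

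$$p_i=\epsilon^{m_{ia}}\xi^{\mu_{ia}}\times(\text{unit}),\qquad0\le m_{ia}\le\gamma k, \tag{2.5}$$

where the unit is polynomial in $\xi$, holomorphic in $\epsilon$, and a nonzero constant at $\epsilon=0$. We set

$$K=\gamma(2k+J),\qquad\tau=K+k .$$

The notation $O(\epsilon^j)$ means $\epsilon^j$ times a holomorphic function, or times a formal power series when the formal solution is concerned.

Put $E_i=P_i|_{z=0}$, write $X_{ij}=E_iXE_j$ for the blocks of a matrix $X$, and define

$$G_\infty=\sum_iP_iE_i,\qquad\widetilde G_\infty=\sum_i\widetilde P_iE_i .$$

Let $G$ and $\widetilde G$ be their Taylor polynomials of degree less than $\tau$. These involve only finitely many sites. They are invertible near $z=0$ when $\widetilde l$ is close to $l$.

For any $V\in\mathcal R_k$, set

$$U=z^k\,\widetilde G^{-1}VG,\qquad U^{\rm o}=\sum_{i\ne j}U_{ij},\qquad U_{ii}=Q_ip_i+\rho_i . \tag{2.6}$$

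The last formula is Weierstrass division, with $\deg\rho_i<k$. Both $Q_i$ and $\rho_i$ depend holomorphically on all the variables.

Given $i$ and $a$, let $\mathcal I=\{j:\mu_{ja}<\mu_{ia}\}$. For a matrix function $W$, put

$$C_{ia}(W)=W_{i\mathcal I}\,(W_{\mathcal I\mathcal I})^{-1}\,W_{\mathcal Ii},$$

which is zero if $\mathcal I$ is empty. Thus $W_{ii}-C_{ia}(W)$ is a Schur complement. Define a matrix polynomial in $z$ of degree less than $k$ by

$$\mathcal H(W)=\sum_{i,a}\frac1{2\pi\mathrm i}\oint_{\Gamma_a}\frac{C_{ia}(W)(\zeta)}{p_i(\zeta)}\,\frac{p_i(\zeta)-p_i(z)}{\zeta-z}\,\mathrm d\zeta .$$

For formal series, each integral means the residue at $\xi=0$, taken order by order in $\epsilon$. Finally, $\langle X\rangle$ denotes the terms $z^0,\dots,z^{J-1}$ of the Laurent expansion of $X$ at $z=0$.

**Lemma 2.** *The formal solution satisfies:*

*(a) $U^{\rm o}=O(z^\tau)$ and $\rho_i=O(\epsilon^{K+1})$;*

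*(b) $Y\equiv\widetilde G\sum_i\eta_i^{-1}\bigl(Q_i+\langle\rho_i/p_i\rangle\bigr)G^{-1}\pmod{z^J}$;*

*(c) $\sum_i\rho_i=\mathcal H(U)$.*

*Proof.* We have $P_iG_\infty=G_\infty E_i$ and $\widetilde P_i\widetilde G_\infty=\widetilde G_\infty E_i$. By (2.2), the matrix $D=\widetilde G_\infty^{-1}YG_\infty$ therefore commutes with every $E_i$. With $p=\sum_ip_iE_i$ and $\eta=\sum_i\eta_iE_i$, we obtain

$$U=\mathcal A\,p\,\mathcal B,\qquad\mathcal A=\widetilde G^{-1}\widetilde G_\infty D\eta,\qquad\mathcal B=G_\infty^{-1}G . \tag{2.7}$$

Here $\mathcal A$ and $\mathcal B$ are power series in $(z,\epsilon)$ with constant term $I$. Modulo $z^\tau$, we have $\mathcal A\equiv D\eta$ and $\mathcal B\equiv I$. Hence $U\equiv D\eta p\pmod{z^\tau}$.

(a) This congruence gives $U^{\rm o}=O(z^\tau)$. It also shows that $\rho_i$ is the remainder of a multiple of $z^\tau$. The coefficients of the remainder of $z^j$ modulo $p_i$ are homogeneous polynomials in the roots, of degree at least $j-k+1$. Thus $\rho_i=O(\epsilon^{\tau-k+1})=O(\epsilon^{K+1})$.

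(b) As a Laurent series in $z$,

$$Q_i+\rho_i/p_i=U_{ii}/p_i\equiv\eta_iD_{ii}\pmod{z^{\tau-k}}.$$

Since $\tau-k\ge J$ and $Y=\widetilde G_\infty DG_\infty^{-1}$, the claim follows.

(c) Hermite's formula for the remainder reads

$$\rho_i(z)=\sum_a\frac1{2\pi\mathrm i}\oint_{\Gamma_a}\frac{U_{ii}(\zeta)}{p_i(\zeta)}\,\frac{p_i(\zeta)-p_i(z)}{\zeta-z}\,\mathrm d\zeta .$$

By (2.5), it suffices to show that $U_{ii}-C_{ia}(U)$ is divisible by $\xi^\mu$, where $\mu=\mu_{ia}$. We work with Laurent series in $\epsilon$ whose coefficients are Laurent polynomials in $\xi$. Call such a series *regular* if it has no negative powers of $\xi$.

Use the block index $1$ for $\mathcal I$ and $2$ for its complement, and write $p=\operatorname{diag}(p_{(1)},p_{(2)})$. Then $\xi^{-\mu}p_{(2)}$ is regular and $O(1)$, while $\xi^\mu p_{(1)}^{-1}$ is regular and $O(\epsilon^{-\gamma k})$. If $\mathcal I$ is empty, $U$ itself is divisible by $\xi^\mu$. Otherwise,

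$$U_{11}=\mathcal A_{11}p_{(1)}\Bigl(I+p_{(1)}^{-1}\mathcal A_{11}^{-1}\mathcal A_{12}\,p_{(2)}\mathcal B_{21}\mathcal B_{11}^{-1}\Bigr)\mathcal B_{11}.$$

Since $\mathcal A_{12}$ and $\mathcal B_{21}$ are $O(\epsilon^\tau)$, the second term in parentheses is regular and $O(\epsilon^{2\tau-\gamma k})$. The Neumann series shows that $\xi^\mu U_{11}^{-1}$ is regular.

Now subtract $\mathcal A_{21}\mathcal A_{11}^{-1}$ times the first block row of $U$ from the second row. Then subtract the first block column times $\mathcal B_{11}^{-1}\mathcal B_{12}$ from the second column. These operations change neither $U_{11}$ nor $U_{22}-U_{21}U_{11}^{-1}U_{12}$. By (2.7), they remove $p_{(1)}$ from the other three blocks, which become divisible by $\xi^\mu$.

Hence $U_{22}-U_{21}U_{11}^{-1}U_{12}$ is divisible by $\xi^\mu$. One of its diagonal blocks is $U_{ii}-C_{ia}(U)$. ∎

### 2.4 Closed system for the auxiliary variables and local equations of motion

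We now regard $l$ and $\widetilde l$ as independent variables, close to each other, with $\widetilde l$ allowed to leave $\mathcal U$. The unknowns are $V\in\mathcal R_k$ and, at each marked point, a matrix polynomial $w(z)$ of degree less than $k$.

Let $U^\sharp$ be $U^{\rm o}$ with all terms of degree less than $\tau$ deleted. At each marked point define

$$W=U^\sharp+\sum_i\bigl(Q_ip_i+\epsilon^Kw_{ii}\bigr),$$

$$\mathcal E=\widetilde G\Bigl\{z^{-k}\Bigl[U^{\rm o}+\sum_i(\rho_i-\epsilon^Kw_{ii})\Bigr]+\sum_i\eta_i^{-1}\bigl(Q_i+\langle\epsilon^Kw_{ii}/p_i\rangle\bigr)\Bigr\}G^{-1}.$$

Consider the square system

$$\pi(\mathcal E)=I,\qquad w=\epsilon^{-K}\mathcal H(W). \tag{2.8}$$

It involves $l$ and $\widetilde l$ only through $G$, $\widetilde G$ and the $E_i$, hence only at finitely many sites.

*The formal solution satisfies (2.8).* Take $w=\epsilon^{-K}\sum_i\rho_i$, which is $O(\epsilon)$ by Lemma 2(a). Then $W=U$, and the second equation is Lemma 2(c). By parts (a) and (b), $\mathcal E\equiv Y\pmod{z^J}$. Hence $\pi(\mathcal E)=\chi(Y)=I$.

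*The system is nondegenerate at $\epsilon=0$.* We work near $V=I$, $w=0$, $\widetilde l=l$, $\epsilon=0$.

Cauchy's formula on $\Gamma_0$, together with (2.5), shows that the coefficient of $z^b$ in $\langle\epsilon^Kw_{ii}/p_i\rangle$ is $O(\epsilon^{K-\gamma k-\gamma b})$. This is $O(\epsilon)$ because $b<J$. So $\mathcal E$ is holomorphic in $\epsilon$. At $\epsilon=0$ the expression in braces equals $z^{-k}U$, and therefore

$$\pi(\mathcal E)=V+O(\epsilon).$$

On $\Gamma_a$ we have $U^\sharp=O(\epsilon^\tau)$ and $p_j^{-1}=O(\epsilon^{-\gamma k})$. Thus

$$W=p\Bigl(\sum_jQ_j+O(\epsilon)\Bigr),$$

where $Q_j$ is close to $E_j$. It follows that $W_{\mathcal I\mathcal I}$ is invertible on $\Gamma_a$, with inverse $O(\epsilon^{-\gamma k})$. The blocks $W_{i\mathcal I}$ and $W_{\mathcal Ii}$ are blocks of $U^\sharp$. Consequently $\mathcal H(W)=O(\epsilon^{2\tau-2\gamma k})$, and $2\tau-2\gamma k=K+\gamma J+2k>K$.

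We conclude that (2.8) has the form

$$(V,w)=(I,0)+\epsilon\,\Xi(V,w,l,\widetilde l,\epsilon) \tag{2.9}$$

with $\Xi$ holomorphic. The implicit function theorem gives a unique nearby solution $V=\widehat{\mathcal V}(l,\widetilde l,\epsilon)$, equal to $I$ at $\epsilon=0$.

Equation (2.9) also determines formal series uniquely, order by order. Hence the formal solution satisfies $V=\widehat{\mathcal V}(l,\widetilde l,\epsilon)$. Since the formal solution depends only on $h=\epsilon^e$, this identity survives averaging $\widehat{\mathcal V}$ over the multiplications of $\epsilon$ by $e$-th roots of unity. The average is holomorphic in $h$. We take it as the function $\mathcal V$ in (2.3).

*The equations of motion.* Choose an affine map $\iota$ that recovers $l_n$ from the values of $L_n(\lambda)$ at finitely many unmarked regular points. Then (1.1) implies

$$\widetilde l_n=\iota\bigl(V_{n+1}L_nV_n^{-1}\bigr).$$

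With (2.3), the right-hand side equals $l_n$ at $h=0$. So this equation has the form (2.4).

On a bounded set of configurations, compactness bounds $F$ and its derivatives uniformly in $n$. For suitable $\delta$ and $h_0$, the right-hand side of (2.4) is then a contraction of the ball $\sup_n|\widetilde l_n-l_n|\le\delta$. Its fixed point is holomorphic in $h$.

Equation (2.4) has only one formal solution. Hence the Taylor series of the fixed point is $e^\partial l$, and that of (2.3) is the formal $V_n$. After decreasing $h_0$, Cauchy's estimates give (ii).

Equation (1.1) and the equations defining $\mathcal U$ hold for the Taylor series, so they hold for the functions. This proves (i).

For (iii), substitute $z=z_a(\epsilon)$ in $z^kV=Y\sum_j\eta_jp_jP_j$. The terms with $p_j(z_a)\equiv0$ drop out. All sufficiently large minors of $V(z_a)$ therefore vanish as series in $\epsilon$, and hence identically. This completes the proof of Theorem 1. ∎

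### 2.5 Remarks on commutativity, boundary conditions and accuracy

Write $\Phi_f$ for the map $l\mapsto\widetilde l$. By Theorem 1(ii), identities for the series $e^\partial l$ carry over to $\Phi_f$ for small step sizes. This has four consequences.

1. **Commutativity.** We have $\Phi_f\Phi_g=\Phi_{fg}=\Phi_g\Phi_f$, and these maps commute with the continuous flows. A composition of local schemes is thus itself local, without an intermediate time level.

2. **Boundary conditions.** Periodicity is preserved, and on a periodic lattice so are the integrals of the hierarchy. If $l_n$ has the same limit at both ends of the lattice, then so does each Taylor coefficient of $\widetilde l_n$. By uniform convergence, so do $\widetilde l_n$ and $V_n$. The equality of the two limits of $V_n$ was assumed in [1, 3] and checked for examples in [5].

3. **Reductions.** A reduction preserved by all the flows $\partial_{\sigma^{(j)}}$ is preserved by $\Phi_f$. If it involves complex conjugation, $h$ must be real.

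4. **Accuracy.** Suppose that the $\sigma_i$ are polynomials in $1/z$ and that all odd powers of $\sigma$ lie in $\mathfrak S$. Take for $f_i$ the $[r/r]$ Padé approximant of $e^{h\sigma_i}$ and clear denominators. Up to a trivial scalar term, $\log f=h\sigma+O(h^{2r+1})$ contains only odd powers of $\sigma$. The local scheme then has one-step error $O(h^{2r+1})$, uniformly on bounded sets.

## 3 Examples

The projectors in all our examples come from the following form of formal diagonalization (cf. [13, 14]).

**Lemma 3.** *Suppose that $z^jL_n=L_n^0+O(z)$ at a marked point, for some integer $j$. Suppose also that there are local matrices $E_n=E_n^2$ and $L_n^-$ with*

$$L^0_n=E_{n+1}L^0_nE_n,\qquad L^0_nL_n^-=E_{n+1},\qquad L_n^-L^0_n=E_n .$$

*Then there is an idempotent series $P_n=E_n+O(z)$ with local coefficients such that $P_{n+1}L_n=L_nP_n$. For every flow $\partial L_n=M_{n+1}L_n-L_nM_n$, it satisfies $\partial P_n=[M_n,P_n]$.*

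*Proof.* Absorb $z^j$ into $L_n$, and put $\bar E_n=I-E_n$. Call $Z_n$ off-diagonal if $E_nZ_n+Z_nE_n=Z_n$. If $E_{n+1}B_n+B_nE_n=B_n$, then the equation

$$Z_{n+1}L_n^0-L_n^0Z_n=B_n \tag{3.1}$$

has exactly one off-diagonal solution. It is local, being given by

$$\bar E_{n+1}Z_{n+1}E_{n+1}=\bar E_{n+1}B_nL_n^-,\qquad E_nZ_n\bar E_n=-L_n^-B_n\bar E_n .$$

Suppose an idempotent series $P_n$ has defect $P_{n+1}L_n-L_nP_n=-z^aB_n+\cdots$ with $a\ge1$. Idempotency implies $E_{n+1}B_n+B_nE_n=B_n$. Conjugating $P_n$ by $I+z^a[Z_n,E_n]$ removes this term. Starting from $P_n=E_n$ and iterating gives the required series.

The series $Z_n=\partial P_n-[M_n,P_n]$ satisfies $Z_{n+1}L_n=L_nZ_n$ and $P_nZ_n+Z_nP_n=Z_n$. Its lowest coefficient is an off-diagonal solution of (3.1) with $B_n=0$. Hence $Z_n=0$. ∎

If $L_n^0$ is a constant multiple of an idempotent, we take for $E_n$ the projector onto $\operatorname{Im}L^0_{n-1}$ along $\ker L_n^0$, and $L_n^-$ proportional to $E_nE_{n+1}$.

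It remains to check in each example that the flows preserve the form of $L_n$. For this we use the identity, valid at each marked point,

$$M_{n+1}L_n-L_nM_n=X_{n+1}L_n-L_nX_n,\qquad X=M-R\in\ker\chi . \tag{3.2}$$

Once the hypotheses are checked, the rank condition in Theorem 1(iii) gives explicit schemes directly. Each has the form (2.4), so its unique nearby solution is the map $\Phi_f$.

### 3.1 Lattices of Toda type

Take $m\times m$ blocks and

$$L_n=\begin{pmatrix}\lambda a_n+v_n&u_n\\-a_n&0\end{pmatrix},\qquad\Theta_n=\det a_n .$$

The only marked point is $\infty$. Lemma 3 gives $P_1=\operatorname{diag}(I,0)+O(\lambda^{-1})$, and we put $P_2=I-P_1$.

Let $\mathfrak n$ be a subalgebra of pairs $(x,y)$ of $m\times m$ matrices that is complementary to the pairs $(x,x)$. Define $\ker\chi$ as the set of series $X=X^{(0)}+\lambda^{-1}X^{(1)}+\cdots$ with

$$X^{(0)}=\operatorname{diag}(x,y),\qquad X^{(1)}_{21}=y-x,\qquad(x,y)\in\mathfrak n .$$

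This is an algebra complementary to the constants. By (3.2), the right-hand side of (2.1) has the form

$$\begin{pmatrix}\lambda\dot a_n+\dot v_n&\dot u_n\\-\dot a_n&0\end{pmatrix},\qquad\dot a_n=x_{n+1}a_n-a_nx_n .$$

Thus (H2) holds for all $\sigma$.

• *The matrix Toda lattice.* Choose $\mathfrak n=\{(0,y)\}$, so that we may set $a_n=I$, and take $f=(1,\,1+h\lambda)$. By (2.2), the coefficient of $\lambda$ in $V_n$ is $\operatorname{diag}(0,hb_n)$ with $b_n=I+O(h)$, and the $(1,1)$ block is $I$. The off-diagonal blocks of (1.1) then give

$$V_n=I+h\begin{pmatrix}0&-\widetilde u_nb_n\\b_n&b_n(\lambda+v_{n-1})\end{pmatrix},$$

and the equations of motion are

$$\widetilde u_n-u_n=h(\widetilde v_n\widetilde u_nb_n-\widetilde u_nb_nv_{n-1}),\qquad\widetilde v_n-v_n=h(\widetilde u_{n+1}b_{n+1}-\widetilde u_nb_n). \tag{3.3}$$

The determinant of $V_n$ has degree $m$ in $\lambda$. It supplies at most $m+1$ equations for the $m^2$ entries of $b_n$, which is too few for every $m\ge2$.

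By Theorem 1(iii), however, $V_n(-1/h)$ has rank $m$. Its Schur complement must vanish:

$$b_n=I+h\,b_nv_{n-1}+h^2\,b_n\widetilde u_nb_n . \tag{3.4}$$

This equation has a unique solution near $I$, which makes (3.3) local. For $m=1$ it is Tsuchida's quadratic equation, up to a rescaling of $b_n$ and $h$.

• *Band operators.* With $\Psi_n=(a_n^{-1}\psi_n,-\psi_{n-1})^T$, the equation $\Psi_{n+1}=L_n\Psi_n$ becomes $\mathsf H\psi=\lambda\psi$, where

$$(\mathsf H\psi)_n=a_{n+1}^{-1}\psi_{n+1}-v_na_n^{-1}\psi_n+u_n\psi_{n-1}.$$

Let $\mathsf T$ be the shift operator. Any scalar operator $\sum_{j=-m}^mc^{(j)}\mathsf T^j$ with nowhere vanishing $c^{(m)}$ takes this form when the sites are grouped into cells of length $m$.

Let $\mathfrak n$ consist of the pairs with $x$ lower triangular and $y$ strictly upper triangular. We claim that $\sigma=(\lambda^j,0)$ gives the standard flow

$$\mathsf H_t=[\mathsf M,\mathsf H],\qquad\psi_t=\mathsf M\psi,$$

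where $\mathsf M$ is the strictly upper triangular part of $\mathsf H^j$.

To see this, write the standard flow as $\Psi_{n,t}=M_n\Psi_n$, with $M_n$ polynomial in $\lambda$. Let $x$ and $y$ be the diagonal blocks of $\mathsf M-\mathsf H^j$ and $\mathsf M$ in cell $n-1$. On the image of $P_1$ we have $\psi_{n-1}=O(\lambda^{-1})\psi_n$, and on the image of $P_2$ we have $\psi_{n+1}=O(\lambda^{-1})\psi_n$. Using the top coefficient of the Lax equation to differentiate $a_n^{-1}$, we find that $X=M_n-\lambda^jP_1$ acts on these two images by

$$X\binom{I}{-\lambda^{-1}+\cdots}=\binom{x+O(\lambda^{-1})}{-\lambda^{-1}x+O(\lambda^{-2})},\qquad X\binom{O(\lambda^{-1})}{I}=\binom{O(\lambda^{-1})}{y+O(\lambda^{-1})}.$$

Hence $X\in\ker\chi$ and $M_n=M_n^\sigma$, as claimed.

Theorem 1 therefore applies to these hierarchies for every bandwidth. For example, $\mathsf H=c\,\mathsf T^m+\mathsf T^{-1}$ and $f=(1+h\lambda^{m+1},1)$ give a local discretization of the Bogoyavlensky lattice [17],

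$$c_{n,t}=c_n\sum_{i=1}^m(c_{n+i}-c_{n-i}),$$

in the original variable $c_n$, for data bounded away from $0$ and $\infty$. The case $m=1$ is the Volterra lattice.

### 3.2 The matrix Ablowitz–Ladik lattice

Let $q_n$ and $r_n$ be matrices of sizes $m_1\times m_2$ and $m_2\times m_1$. We use the Lax matrix

$$L_n=\begin{pmatrix}\lambda I&q_n\\\lambda r_n&I\end{pmatrix},$$

in which $\lambda$ is the square of the spectral parameter of [5]. The marked points are $\infty$ and $0$. Lemma 3 gives projectors with

$$P_{n,1}(\infty)=\begin{pmatrix}I&0\\r_{n-1}&0\end{pmatrix},\qquad P_{n,2}(0)=\begin{pmatrix}0&q_{n-1}\\0&I\end{pmatrix},$$

and at each point $P_1+P_2=I$.

Let $\chi(X)$ consist of the first block row of $X(\infty)$ and the second block row of $X(0)$. By (3.2), the blocks of the Laurent polynomial $\partial_\sigma L_n$ have the orders

$$\begin{pmatrix}O(1)&O(1)\\O(\lambda)&O(1)\end{pmatrix}\ \text{at }\infty,\qquad\begin{pmatrix}O(\lambda)&O(1)\\O(\lambda)&O(\lambda)\end{pmatrix}\ \text{at }0 .$$

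So only $q_n$ and $r_n$ evolve, and (H2) holds for all $\sigma$.

As usual, we label the flows by Laurent polynomials $\sigma_1,\sigma_2$, expanded at both points. The flow depends only on $\varsigma=\sigma_1-\sigma_2$. To first order in the fields, the $(1,2)$ block of $P_2$ is $(\mathsf T-\lambda)^{-1}q$, so that

$$M_{12}=\bigl(\varsigma(\mathsf T)-\varsigma(\lambda)\bigr)(\mathsf T-\lambda)^{-1}q .$$

The linearized flow is therefore $\partial_\sigma q=\varsigma(\mathsf T)q$. Likewise, the linearized equation for $r$ involves only $r$.

**Proposition 4.** *Let $\omega=1+O(h)$ be any formal series in $h$ whose coefficients are Laurent polynomials in $\lambda$. Consider the formal map $e^{\partial_\sigma}$ with $\varsigma=\log\omega$, whose dispersion relation is $\omega$. It satisfies local equations of the form (2.4) near $q=r=0$ if and only if $\omega=f_1/f_2$, where $f_1$ and $f_2$ are Laurent polynomials in $\lambda$, holomorphic in $h$ and equal to $1$ at $h=0$.*

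*Proof.* If $\omega=f_1/f_2$, apply Theorem 1 to the symbol $(f_1,f_2)$.

Conversely, the map fixes the zero configuration. Linearize (2.4) there, take $r=0$, and let only one entry of $q$ be nonzero. Since $\widetilde q=\omega(\mathsf T)q$, we obtain $\omega=1+h(g_1+g_2\omega)$, where $g_1$ and $g_2$ are Laurent polynomials with coefficients holomorphic in $h$. Hence $\omega=(1+hg_1)/(1-hg_2)$. ∎

Theorem 1 thus produces all the local time discretizations within this hierarchy. In particular, the general six-point scheme has the symbol

$$f_1=1+h(a\lambda+\alpha+d/\lambda),\qquad f_2=1+h(c\lambda+\beta+b/\lambda).$$

It is local and uniquely solvable for small $h$, also for matrix fields. For scalar fields, symbols with $f_1(\lambda)=f_2(1/\lambda)$ preserve the reduction $r_n=-q_n$ to the modified Volterra lattice.

• *The four-point scheme.* Take $f_1=1+hd/\lambda$ and $f_2=1+hc\lambda$ with $cd\ne0$. Near $\infty$, equation (2.2) reads

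$$V=Y+hc\lambda\,\widetilde P_2YP_2+O(\lambda^{-1}).$$

The first block row of $Y(\infty)$ is $(I,0)$, and the image of $\widetilde P_2$ is spanned by $(-\widetilde q_n/\lambda+\cdots,\,I)^T$. This determines the coefficient of $\lambda$ in $V_n$ and the first row of its constant term, in terms of $c_n=c\,Y_{22}(\infty)$.

Near $0$, the image of $\widetilde P_1$ is spanned by $(I,\,-\lambda\widetilde r_n+\cdots)^T$. The same argument gives the remaining coefficients in terms of $d_n=d\,Y_{11}(0)$. The result is

$$V_n=I+h\begin{pmatrix}\lambda^{-1}I&-\widetilde q_n\\-\widetilde r_n&\lambda I\end{pmatrix}\begin{pmatrix}d_n&0\\0&c_n\end{pmatrix}\begin{pmatrix}I&-q_{n-1}\\-r_{n-1}&I\end{pmatrix}. \tag{3.5}$$

Substitution in (1.1) gives

$$\begin{aligned}\widetilde q_n-q_n&=h\bigl[d_{n+1}(I-q_nr_n)q_{n-1}-\widetilde q_{n+1}c_{n+1}(I-r_nq_n)\bigr],\\\widetilde r_n-r_n&=h\bigl[c_{n+1}(I-r_nq_n)r_{n-1}-\widetilde r_{n+1}d_{n+1}(I-q_nr_n)\bigr].\end{aligned} \tag{3.6}$$

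To find $c_n$ and $d_n$, introduce $x_n,y_n=I+O(h)$ by

$$d_n=d\,(x_n-hd\,q_{n-1}\widetilde r_n)^{-1},\qquad c_n=c\,(y_n-hc\,r_{n-1}\widetilde q_n)^{-1}. \tag{3.7}$$

Write (3.5) as $I+h\mathsf{ADB}$. Its kernel has the same dimension as that of

$$\operatorname{diag}(d,c)\,(\mathsf D^{-1}+h\mathsf{BA})=\begin{pmatrix}x_n+hd/\lambda&-hd(\widetilde q_n+\lambda q_{n-1})\\-hc(\widetilde r_n+r_{n-1}/\lambda)&y_n+hc\lambda\end{pmatrix}.$$

By Theorem 1(iii), this dimension is at least $m_1$ at $\lambda=-hd$ and at least $m_2$ at $\lambda=-1/(hc)$. The corresponding Schur complements vanish:

$$\begin{aligned}x_n&=I-hc\,(\widetilde q_n-hd\,q_{n-1})(y_n-h^2cd)^{-1}(r_{n-1}-hd\,\widetilde r_n),\\y_n&=I-hd\,(\widetilde r_n-hc\,r_{n-1})(x_n-h^2cd)^{-1}(q_{n-1}-hc\,\widetilde q_n).\end{aligned} \tag{3.8}$$

For small $h$, iteration from $x_n=y_n=I$ converges to the unique nearby solution, a matrix continued fraction of period two. It involves only the sites $n-1$ and $n$.

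Equations (3.6)–(3.8) form a local four-point scheme for arbitrary $m_1$ and $m_2$. For scalar fields, $c_n/c=d_n/d$, and (3.8) reduces to the quadratic equation of [5].

### 3.3 The matrix lattice Heisenberg ferromagnet model

Let $L_n=I+\lambda S_n$, where $S_n$ is an $N\times N$ matrix with $S_n^2=I$ and fixed trace. Put

$$\Pi_n^\pm=\tfrac12(I\pm S_n),\qquad\Theta_n=\det(S_n+S_{n-1}).$$

We mark the points $1$, $-1$ and $0$, and set $\chi(X)=X|_{\lambda=0}$. At $\lambda=\pm1$, Lemma 3 applies with $E_n=\pm2(S_n+S_{n-1})^{-1}\Pi_n^\pm$. We call the resulting projector $P_1$ and put $P_2=I-P_1$. At $\lambda=0$ we use the single projector $I$, with $\sigma=0$ there.

By (3.2), $\partial_\sigma L_n$ has no finite poles and vanishes at $\lambda=0$. It is also $O(\lambda)$ at infinity, so it equals $\lambda\,\partial_\sigma S_n$. Evaluating (3.2) at $\lambda=\pm1$ gives $\Pi_n^\mp(\partial_\sigma S_n)\Pi_n^\mp=0$. Hence the constraint is preserved and (H2) holds.

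We discretize the matrix equation of [5],

$$S_{n,t}=\boldsymbol\Delta_n^+\bigl[(2\mathrm ia\,S_{n-1}+2b)(S_n+S_{n-1})^{-1}\bigr], \tag{3.9}$$

where $\boldsymbol\Delta_n^+$ is the forward difference. We assume $b\ne\pm\mathrm ia$.

Put $\alpha=2\mathrm iha$ and $\theta=2hb$. Let $y_\pm=\pm1+O(h)$ be the roots of $y^2+\alpha y+\theta-1=0$. At $\lambda=\pm1$ we choose

$$f_1=\frac{1-y_\pm\lambda}{1\mp\lambda},\qquad f_2=1,$$

and at $\lambda=0$ we choose $f=1$.

By (2.2), $V_n(0)=I$, and the residues of $V_n$ at $\pm1$ have the form $\widetilde\Pi^\pm_{n-1}(\cdots)\Pi_n^\pm$. Thus

$$V_n=\bigl[I-\lambda(S_n-A_n)\bigr](I-\lambda S_n)^{-1},\qquad A_nS_n=\widetilde S_{n-1}A_n,$$

with $A_n=O(h)$. The terms of order $\lambda$ in (1.1) give $\widetilde S_n-S_n=A_{n+1}-A_n$.

By Theorem 1(iii), $S_n-A_n$ is diagonalizable with eigenvalues $y_\pm$. It therefore satisfies the same quadratic equation as $y_\pm$. With $\Sigma_n=S_n+\widetilde S_{n-1}$, this reads

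$$\Sigma_nA_n=\theta+\alpha(S_n-A_n)+A_n^2, \tag{3.10}$$

which has a unique small solution.

To find it, note that $\Sigma_n\widetilde S_{n-1}=S_n\Sigma_n$, and that $\Sigma_n^2$ commutes with both $S_n$ and $\widetilde S_{n-1}$. Try

$$A_n=(\alpha\widetilde S_{n-1}+\beta_n)\Sigma_n^{-1},$$

with $\beta_n$ a function of $\Sigma_n^2$. Then

$$\Sigma_nA_n=\alpha S_n+\beta_n,\qquad A_n^2-\alpha A_n=(\beta_n^2-\alpha^2)\Sigma_n^{-2}.$$

So (3.10) becomes $\beta_n=\theta+(\beta_n^2-\alpha^2)\Sigma_n^{-2}$. Solving this quadratic equation, we arrive at

$$\widetilde S_n-S_n=\boldsymbol\Delta_n^+\Bigl\{2\mathrm iha\,\widetilde S_{n-1}\Sigma_n^{-1}+\tfrac12\Sigma_n\Bigl[I-\sqrt{I-8hb\,\Sigma_n^{-2}-16h^2a^2\,\Sigma_n^{-4}}\Bigr]\Bigr\}. \tag{3.11}$$

The square root is given by the binomial series.

Equation (3.11) is a local integrable discretization of (3.9) for every $N$. In [5] this problem was left aside for $N>2$. For $N=2$, it reduces to the schemes of [5, 6] after a change of parameters.

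## 4 Concluding remarks

We have shown that the nonlocality of time discretizations with an unchanged Lax matrix disappears once two time levels are used. This holds for every rational dispersion relation and every hierarchy satisfying (H1) and (H2). The class includes all five lattices of [5], their matrix versions treated above, and band-operator lattices of every order. Proposition 4 shows that rationality of the dispersion relation cannot be dropped.

The theorem has limits. It assumes the projectors and the splitting of subsection 2.1, and it does not cover Lax matrices with an elliptic spectral parameter. The admissible step size depends on the bound for the data. The schemes are implicit, like those of [5]. Finally, the stencil produced by (2.8) is far from minimal: in the three explicit schemes of section 3, the matrix $V_n$ involves only the sites $n-1$ and $n$. It would be useful to determine the smallest stencil for a general symbol.
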